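\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}\par\nopagebreak\smallskip}

\begin{document}

\title{\textbf{A short proof of the sharp maximum and anti-maximum principles for the simply supported beam}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the operator
\[T[M]\,u\equiv u^{(4)}+p_1(t)\,u'''+p_2(t)\,u''+M\,u\,,\quad t\in I\equiv[a,b]\,,\]
under the conditions $u(a)=u(b)=u''(a)=u''(b)=0$, when the equation $u''+p_1u'+p_2u=0$ is disconjugate on $I$. Cabada and Saavedra found, in terms of five eigenvalues of $T[0]$, all the values of $M$ for which $T[M]$ is strongly inverse positive or strongly inverse negative. We give a short proof of their theorem, which uses neither the Green's function nor the adjoint differential equation and requires only continuous coefficients. Comparison with the eigenfunctions shows that a nontrivial nonnegative solution has no double zero. A single connectedness argument then yields both parameter intervals.
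\end{abstract}

\section{Introduction}

Let $I=[a,b]$ and $p_1,p_2\in C(I)$. We ask for which $M\in\R$ the inverse of
\[T[M]\,u(t)\equiv u^{(4)}(t)+p_1(t)\,u'''(t)+p_2(t)\,u''(t)+M\,u(t)\,,\quad t\in I\,,\]
preserves or reverses signs, when the domain is the space of the simply supported beam,
\[X=\left\{u\in C^4(I)\ \mid\ u(a)=u(b)=u''(a)=u''(b)=0\right\}.\]

For $p_1=p_2=0$, the inverse positive range is due to Schr\"oder \cite{Sch} and the inverse negative range to Cabada, Cid and Sanchez \cite{CCS}; see \cite{KS} for the positivity question in higher dimensions. Cabada and Saavedra \cite[Theorem 6.1]{CS} solved the problem for $p_1\in C^3(I)$ and $p_2\in C^2(I)$, provided that
\begin{equation}\label{e:L}
L\,w\equiv w''+p_1(t)\,w'+p_2(t)\,w=0
\end{equation}
is disconjugate on $I$. Their method comes from their work on $(k,n-k)$ problems \cite{CS0}, and they extended it to many other boundary conditions in \cite{CS2}. We know of no other proof for general coefficients.

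The proof in \cite{CS} follows the Green's function along the four sides of $I\times I$ and then in the interior, once for each sign. It needs the Green's matrix of the associated system, the adjoint problem and its eigenfunctions, and the monotonicity of two of the eigenvalues with respect to the interval.

None of these is needed below. We prove the whole theorem (Theorem \ref{t:main}) from one inequality lemma (Lemma \ref{l:key}), which compares a solution with the positive eigenfunctions on the fixed interval $I$. Solutions are normalized so that they can be followed through the first eigenvalue, and the two signs are obtained together. Beyond basic facts on linear differential equations and compact operators, the only result that we quote is the Krein--Rutman theorem.

Several of the ideas have precedents. Reading the sign of a solution from the sign pattern of its second derivative, as in Lemma \ref{l:shape}, is the approach of \cite{Gr,LW}, and goes back to Schr\"oder. Touching a function with a multiple of a positive one is classical for second order equations \cite{PW}. Moving a parameter until a double zero appears is done in \cite{Sch} and in \cite{CS} itself. Our normalization is a finite dimensional counterpart of the approach to anti-maximum principles by bifurcation from infinity \cite{AG}. Finally, the optimality proof rests on the fact that sign preservation extends to suitable nonzero boundary values of $u''$; see \cite{CCS,CS3}. What we add is the comparison argument of Lemma \ref{l:key} and the reduction of the theorem to it.

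\section{Preliminaries}

Throughout the paper, \eqref{e:L} is assumed to be \emph{disconjugate} on $I$: its nontrivial solutions have at most one zero in $I$. We write $T=T[0]$, so that $Tu=L(u'')$. The notation $f\gneqq0$ means that $f\ge0$ and $f\not\equiv0$.

If $u\in C^1(I)$ and $u(a)=u(b)=0$, let $\hat u$ be the continuous extension to $I$ of
\[\frac{u(t)}{(t-a)(b-t)}\,.\]
The map $u\mapsto\hat u$ is linear and continuous from the $C^1$ norm to the uniform norm. The inequality $\hat u>0$ on $I$ says exactly that $u>0$ on $(a,b)$, $u'(a)>0$ and $u'(b)<0$. If $u\ge0$ is of class $C^2$, then
\begin{equation}\label{e:touch}
\hat u(t_0)=0\quad\Longrightarrow\quad u(t_0)=u'(t_0)=0\ \text{ and }\ u''(t_0)\ge0\,,
\end{equation}
whether or not $t_0$ is an endpoint.

\begin{definition}\label{d:sip}
We call $T[M]$ strongly inverse positive (negative) in $X$ if $T[M]\colon X\to C(I)$ is invertible and $\hat u>0$ ($\hat u<0$) on $I$ whenever $u\in X$ and $T[M]\,u\gneqq0$.
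\end{definition}

Invertibility is implicit in \cite{CS}, where these properties are identified with properties of the Green's function; see also Remark \ref{r:inv}. Recall that a fourth order operator with four linear boundary conditions is invertible as soon as it is injective. Its inverse is then bounded from $C(I)$ to $C^4(I)$, hence compact on $C(I)$.

Besides $X$, we use the spaces
\begin{align*}
U&=\{u\in C^4(I)\ \mid\ u(a)=u'(a)=u(b)=u''(b)=0\}\,,\\
V&=\{u\in C^4(I)\ \mid\ u(a)=u''(a)=u(b)=u'(b)=0\}\,,\\
X_1&=\{u\in C^4(I)\ \mid\ u(a)=u(b)=u'(b)=u''(b)=0\}\,,\\
X_3&=\{u\in C^4(I)\ \mid\ u(a)=u'(a)=u''(a)=u(b)=0\}\,.
\end{align*}
The \emph{reflection} $t\mapsto a+b-t$ turns $T$ into an operator of the same form, satisfying the same hypotheses. It preserves $X$ and exchanges $U$ with $V$ and $X_1$ with $X_3$.

We need two standard tools. The first is the maximum principle for $L$.

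\begin{lemma}\label{l:mp}
Let $Lw\ge0$ on $[t_1,t_2]\subset I$, with $w(t_1)\le0$ and $w(t_2)\le0$. Then either $w<0$ or $w\equiv0$ on $(t_1,t_2)$.
\end{lemma}

\begin{proof}
Let $y$ be the sum of the solutions of \eqref{e:L} with initial data $(0,1)$ at $a$ and $(0,-1)$ at $b$. By disconjugacy, $y>0$ on $I$. With $\rho=y^2\exp\int_a^tp_1$, we have $(\rho\,(w/y)')'=(\rho/y)\,Lw\ge0$. So $w/y$ is a convex function of the variable $\int_a^t1/\rho$, and the claim follows.
\end{proof}

\begin{theorem}[{Krein--Rutman \cite[Theorem 6.1]{KR}}]\label{t:kr}
Let $K$ be a compact linear operator on $C(I)$ with spectral radius $r>0$, such that $Kf\ge0$ whenever $f\ge0$. Then there are a function $\varphi\gneqq0$ and a nonzero finite measure $m\ge0$ on $I$ such that
\[K\varphi=r\varphi\qquad\text{and}\qquad\int_IKf\,dm=r\int_If\,dm\quad\text{for all }f\in C(I)\,.\]
\end{theorem}

\section{Sign properties of $T[0]$}

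\begin{lemma}\label{l:shape}
Let $t_0\in[a,b)$ and let $h\in C^4([t_0,b])$ be nontrivial, with $h(t_0)\ge0$ and $h(b)=0$. Assume one of the following:
\begin{itemize}
\item[\rm(i)] $Th\ge0$, $h''(b)=0$, and either $h'(t_0)\ge0$ or $h''(t_0)\le0$.
\item[\rm(ii)] $Th\le0$ and $h'(t_0)=h''(t_0)=0$.
\end{itemize}
Then there is $e\in[t_0,b)$ such that $h'>0$ on $(t_0,e)$ and $h''\le0$ on $[e,b]$. Moreover, $h>0$ on $(t_0,b)$ and $h'(b)<0$.
\end{lemma}

\begin{proof}
In case (i), let $e$ be the first point of $[t_0,b]$ where $h''\le0$. Lemma \ref{l:mp} gives $h''\le0$ on $[e,b]$. If $e>t_0$, then $h''>0$ on $[t_0,e)$, so $h'(t_0)\ge0$ by hypothesis.

In case (ii), let $d$ be the last point where $h''\ge0$. By Lemma \ref{l:mp} applied to $-h''$, either $h''>0$ or $h''\equiv0$ on $(t_0,d)$. Take $e=d$ or $e=t_0$, respectively.

In both cases $h'>0$ on $(t_0,e)$ and $h''\le0$ on $(e,b)$. Hence $h>0$ on $(t_0,e]$, which forces $e<b$. On $[e,b]$ the function $h$ is concave and nontrivial, with $h(e)\ge0=h(b)$. So $h>0$ on $(e,b)$ and $h'(b)<0$.
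\end{proof}

Put $\varepsilon_Y=1$ for $Y=X,U,V$ and $\varepsilon_Y=-1$ for $Y=X_1,X_3$. Taking $t_0=a$, case (i) covers $X$ and $U$, and case (ii) covers $X_3$. Together with the reflection, this gives the following.

\begin{corollary}\label{c:T0}
Let $Y$ be one of the five spaces, and let $h\in Y$ be nontrivial with $\varepsilon_YTh\ge0$. Then $h>0$ on $(a,b)$. In addition, $h'(b)<0$ for $Y=X,U,X_3$, and $h'(a)>0$ for $Y=X,V,X_1$.
\end{corollary}

\section{First eigenvalues of $T[0]$ in the five spaces}

\begin{lemma}\label{l:eig}
In each of the five spaces $Y$, the operator $T$ is invertible and has an eigenvalue $\lambda_Y$ of least modulus with the following properties:
\begin{itemize}
\item[\rm(a)] $\varepsilon_Y\lambda_Y>0$, and $\lambda_Y$ has an eigenfunction $\varphi_Y$ which is positive on $(a,b)$.
\item[\rm(b)] If $u\in Y$ and $Tu-\lambda_Yu$ does not change sign, then $Tu=\lambda_Yu$.
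\end{itemize}
\end{lemma}

\begin{proof}
Corollary \ref{c:T0}, applied to $\pm h$, shows that $T$ is injective on $Y$. So $K=\varepsilon_YT^{-1}$ is compact on $C(I)$, and $Kf>0$ on $(a,b)$ whenever $f\gneqq0$. If such an $f$ has compact support in $(a,b)$, then $Kf\ge\delta f$ for some $\delta>0$. Thus $K^nf\ge\delta^nf$ for all $n$, and the spectral radius satisfies $r\ge\delta$. Theorem \ref{t:kr} gives the eigenvalue of least modulus $\lambda_Y=\varepsilon_Y/r$, and (a).

For (b), note that $m((a,b))>0$, since $K1$ vanishes at $a$ and $b$ while $\int K1\,dm=r\,m(I)>0$. Hence $\int Kf\,dm\neq0$ if $f\gneqq0$ or $-f\gneqq0$. But for $f=Tu-\lambda_Yu$ we have $Kf=\varepsilon_Y(u-Ku/r)$, so $\int Kf\,dm=0$.
\end{proof}

Thus $\lambda_X,\lambda_U,\lambda_V$ are the least positive eigenvalues of $T$ in their spaces, and $\lambda_{X_1},\lambda_{X_3}$ are the greatest negative ones. As in \cite{CS}, we set
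\[\lambda_1=\lambda_X>0\,,\qquad\lambda_2=\max\{\lambda_{X_1},\lambda_{X_3}\}<0\,,\qquad\lambda_3=\min\{\lambda_U,\lambda_V\}>0\,.\]
The reflection leaves these three numbers unchanged. The next lemma is the central point of the proof.

\begin{lemma}\label{l:key}
Let $u\in X$, $u\gneqq0$. If $Tu\ge\lambda_2u$ on $I$, or if $Tu\le\lambda_3u$ on $I$, then $\hat u>0$ on $I$.
\end{lemma}

\begin{proof}
We first exclude zeros of $\hat u$ at the endpoints, and then in the interior.

\step{1}{The endpoints.}
Suppose that $u'(a)=0$. Then $u\in X_3\cap U$, and $Tu\ge\lambda_{X_3}u$ or $Tu\le\lambda_Uu$. By Lemma \ref{l:eig}(b), $Tu=\lambda u$ for a constant $\lambda$. Now neither $Tu-\lambda_{X_3}u$ nor $Tu-\lambda_Uu$ changes sign, so the same lemma gives $\lambda_{X_3}=\lambda=\lambda_U$. This is impossible, since $\lambda_{X_3}<0<\lambda_U$. Hence $\hat u(a)>0$ and, by reflection, $\hat u(b)>0$.

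For the remaining steps, suppose that $u(t_0)=0$ for some $t_0\in(a,b)$.

\step{2}{The interior, when $Tu\le\lambda_3u$.}
Let $\varphi=\varphi_U$. By Corollary \ref{c:T0}, $\hat\varphi>0$ on $[t_0,b]$. Put
\[\theta=\max_{[t_0,b]}\frac{\hat u}{\hat\varphi}>0\,,\qquad h=\theta\varphi-u\,.\]
On $[t_0,b]$, the function $\hat h$ is nonnegative and has a zero, and $Th\ge\lambda_3h\ge0$. Also $h(b)=h''(b)=0$ and, by \eqref{e:touch},
\[h(t_0)>0\,,\qquad h'(t_0)=\theta\varphi'(t_0)\,,\qquad h''(t_0)\le\theta\varphi''(t_0)\,.\]
Lemma \ref{l:shape}, applied to $\varphi$ on $I$, shows that $\varphi'(t_0)>0$ or $\varphi''(t_0)\le0$. So $h$ satisfies hypothesis (i) of that lemma. Therefore $\hat h>0$ on $[t_0,b]$, a contradiction.

\step{3}{The interior, when $Tu\ge\lambda_2u$.}
This time we touch $u$ on both sides of $t_0$. By Corollary \ref{c:T0}, $\hat\varphi_{X_3}$ vanishes only at $a$, and $\hat\varphi_{X_1}$ only at $b$. For $\alpha\in(0,1)$ put $z_\alpha=\alpha\,\varphi_{X_3}+(1-\alpha)\,\varphi_{X_1}$. The numbers
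\[\max_{[a,t_0]}\frac{\hat u}{\hat z_\alpha}\qquad\text{and}\qquad\max_{[t_0,b]}\frac{\hat u}{\hat z_\alpha}\]
depend continuously on $\alpha$. As $\alpha\to1$, the first tends to infinity, because $\hat u(a)>0$, while the second stays bounded. As $\alpha\to0$, the roles are exchanged. So for some $\alpha$ they have a common value $\theta>0$.

Then $h=\theta z_\alpha-u$ is nonnegative, $h(t_0)>0$, and $\hat h$ vanishes at two points $t_1<t_0<t_2$. By \eqref{e:touch}, $h''\ge0$ at $t_1$ and $t_2$. Since $Tz_\alpha\le\lambda_2z_\alpha$, we have
\[L(h'')=Th\le\lambda_2h\le0\,,\]
and Lemma \ref{l:mp} gives $h''\ge0$ on $[t_1,t_2]$. So $h$ is convex there and vanishes at both ends, which contradicts $h(t_0)>0$.
\end{proof}

\section{Main result}

We can now prove \cite[Theorem 6.1]{CS}, for continuous coefficients.

\begin{theorem}\label{t:main}
Let $p_1,p_2\in C(I)$ and let \eqref{e:L} be disconjugate on $I$. Then:
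\begin{itemize}
\item $T[M]$ is strongly inverse positive in $X$ exactly when $M\in(-\lambda_1,-\lambda_2]$.
\item $T[M]$ is strongly inverse negative in $X$ exactly when $M\in[-\lambda_3,-\lambda_1)$.
\end{itemize}
Both intervals are nonempty.
\end{theorem}

\begin{proof}
Let $J=[-\lambda_3,-\lambda_2]$, an interval which contains $0$.

\step{1}{The point $-\lambda_1$ is interior to $J$.}
Let $z\in X$ solve $Tz=\lambda_U\varphi_U$. By Corollary \ref{c:T0}, $z'(a)>0$, so $h=z-\varphi_U$ is nontrivial. We have $Th=0$, $h''(b)=0$ and, by \eqref{e:touch}, $h''(a)=-\varphi_U''(a)\le0$. Lemma \ref{l:shape}(i) gives $z>\varphi_U$, and hence $Tz<\lambda_Uz$, on $(a,b)$. By Lemma \ref{l:eig}(b) in $X$, this rules out $\lambda_U\le\lambda_1$. By reflection $\lambda_V>\lambda_1$ as well, so $\lambda_3>\lambda_1>0>\lambda_2$.

\step{2}{If $M\in J$, $u\in X$ is nontrivial and $T[M]\,u\ge0$, then $\hat u$ has no zero.}
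Fix a continuous $f\gneqq0$ and consider the linear spaces
\[S_M=\{u\in X\ \mid\ T[M]\,u=\tau f\text{ for some }\tau\in\R\}\,,\quad M\in J\,.\]
Since $f$ is arbitrary, it suffices to prove that $\hat u$ has no zero for nontrivial $u\in S_M$. A nonnegative $u\in S_M$ satisfies $Tu\ge-Mu\ge\lambda_2u$ if $\tau\ge0$, and $Tu\le-Mu\le\lambda_3u$ if $\tau\le0$. So Lemma \ref{l:key} gives
\begin{equation}\label{e:strong}
u\in S_M\,,\quad u\gneqq0\quad\Longrightarrow\quad\hat u>0\text{ on }I\,.
\end{equation}
Define
\begin{align*}
A&=\{M\in J\ \mid\ u\ge0\text{ for some nontrivial }u\in S_M\}\,,\\
B&=\{M\in J\ \mid\ \hat v\text{ has a zero for some nontrivial }v\in S_M\}\,.
\end{align*}

\emph{These sets cover $J$ and are closed.} For $\xi\in\R^3$, let $u_{M,\xi}$ solve
\[T[M]\,u=\xi_3f\,,\qquad(u,u',u'',u''')(a)=(0,\xi_1,0,\xi_2)\,.\]
It depends linearly and injectively on $\xi$, and continuously on $(M,\xi)$ in the $C^3$ norm. The space $S_M$ consists of those $u_{M,\xi}$ which satisfy the two conditions $u(b)=u''(b)=0$. Hence $S_M$ contains a nontrivial $u$. Either $\hat u$ has a zero or one of $\pm u$ is nonnegative, so $A\cup B=J$. Moreover, $A$ and $B$ are projections of closed subsets of the compact set $J\times\{|\xi|=1\}$, so they are closed.

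\emph{They are disjoint.} Suppose that $M\in A\cap B$, with $u$ and $v$ as in the definitions. By \eqref{e:strong}, $\hat u>0$. Let $\theta=\max_I\hat v/\hat u$. Then $w=\theta u-v\in S_M$ is nonnegative and $\hat w$ has a zero, so $w\equiv0$ by \eqref{e:strong}. Thus $v$ is a nonzero multiple of $u$, and $\hat v$ has no zero, a contradiction.

Finally, $0\in A$, because $T^{-1}f\gneqq0$ by Corollary \ref{c:T0}. As $J$ is connected, $B$ is empty.

\step{3}{The conditions on $M$ are sufficient.}
Let $M\in J\setminus\{-\lambda_1\}$, and let $u\in X$ be nontrivial with $T[M]\,u\ge0$. If $(M+\lambda_1)\,\hat u<0$ on $I$, then
\[Tu-\lambda_1u=T[M]\,u-(M+\lambda_1)\,u\gneqq0\,,\]
contrary to Lemma \ref{l:eig}(b). So Step 2 gives $(M+\lambda_1)\,\hat u>0$ on $I$, which is the required sign. This cannot hold for both $u$ and $-u$, so $T[M]$ is injective, hence invertible.

\step{4}{The conditions on $M$ are necessary.}
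Let $\sigma=1$ if $T[M]$ is strongly inverse positive, and $\sigma=-1$ if it is strongly inverse negative. Let $G$ be the inverse of $\sigma T[M]$ in $X$; it preserves inequalities. From $\varphi_X=\sigma(M+\lambda_1)\,G\varphi_X$ we get $\sigma(M+\lambda_1)>0$. It remains to show that $M\le-\lambda_2$ if $\sigma=1$, and that $M\ge-\lambda_3$ if $\sigma=-1$.

Suppose not. After a reflection if necessary, $\kappa=\sigma(M+\lambda_Y)>0$, where $Y=X_3$ if $\sigma=1$ and $Y=U$ if $\sigma=-1$. The function $\varphi=\varphi_Y$ satisfies
\[\sigma T[M]\,\varphi=\kappa\varphi\,,\qquad\varphi'(a)=0\,,\qquad\sigma\varphi''(a)\le0\,,\qquad\sigma\varphi''(b)\le0\,.\]
Here we used $\varphi_{X_3}''(b)\le0$, from Lemma \ref{l:shape}, and $\varphi_U''(a)\ge0$, from \eqref{e:touch}. To move $\varphi$ into $X$, define the polynomial $q_n$ by $q_n(a)=q_n(b)=0$ and
\[q_n''(t)=|\varphi''(a)|\left(\frac{b-t}{b-a}\right)^n+|\varphi''(b)|\left(\frac{t-a}{b-a}\right)^n.\]
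Then $\varphi+\sigma q_n\in X$, and $q_n\to0$ uniformly because $\int_I|q_n''|\to0$. For large $n$,
\[L\,(t-a)^n=(t-a)^{n-2}\left[n(n-1)+n\,(t-a)\,p_1+(t-a)^2p_2\right]\ge0\quad\text{on }I\,,\]
and likewise $L\,(b-t)^n\ge0$. Hence $Tq_n\ge0$, and
\[\varphi+\sigma q_n=G\,(\kappa\varphi+Tq_n+Mq_n)\ge\kappa\,G\varphi+M\,Gq_n\,.\]
Letting $n\to\infty$, we obtain
\begin{equation}\label{e:last}
\varphi\ge\kappa\,G\varphi\quad\text{on }I\,.
\end{equation}
Both sides vanish at $a$, but $\varphi'(a)=0<(G\varphi)'(a)$. This contradiction ends the proof.
\end{proof}

\begin{remark}\label{r:inv}
The invertibility required in Definition \ref{d:sip} matters only for $M=-\lambda_1$. There, by Lemma \ref{l:eig}(b), no $u\in X$ satisfies $T[M]\,u\gneqq0$, so the sign condition alone would hold vacuously. For any other $M$ the sign condition forces injectivity, since any multiple of an element of the kernel can be added to $\varphi_X/(M+\lambda_1)$.
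\end{remark}

Two companion results of \cite{CS} follow from the same proof. The first says that the Green's function has constant sign only on the two intervals above.

\begin{corollary}
Let $T[M]$ be invertible in $X$. If its inverse maps nonnegative functions to nonnegative (nonpositive) ones, then $T[M]$ is strongly inverse positive (negative) in $X$.
\end{corollary}

\begin{proof}
It suffices to repeat Step 4 under this weaker hypothesis. Nothing changes up to \eqref{e:last}. Then $z=\kappa\,G\varphi\in X$ satisfies $0\le z\le\varphi$, so $z'(a)=0$ and $z\in Y$. Since $\sigma(Tz-\lambda_Yz)=\kappa(\varphi-z)\ge0$, Lemma \ref{l:eig}(b) gives $\varphi=z\in X$. Lemma \ref{l:key} now yields $\varphi'(a)>0$, a contradiction.
\end{proof}

\begin{corollary}
Let $c\in C(I)$ and $T[c]\,u=Tu+c(t)\,u$. This operator is strongly inverse positive in $X$ when $-\lambda_1<c\le-\lambda_2$ on $I$, and strongly inverse negative in $X$ when $-\lambda_3\le c<-\lambda_1$ on $I$.
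\end{corollary}

\begin{proof}
For $s\in[0,1]$, the function $sc$ takes its values in $J$. So Step 2 applies to the family $T[sc]$, with $s$ as the parameter. Step 3 applies too, because $c+\lambda_1$ has no zero.
\end{proof}

\section{Particular cases}

\subsection{The operator $u^{(4)}$ on $[0,1]$}

Let $\omega\approx3.9266$ be the least positive root of $\tan\omega=\tanh\omega$. The comparison functions of the proof are
\begin{align*}
\varphi_X(t)&=\sin\pi t\,,\\
\varphi_{X_3}(t)=\varphi_{X_1}(1-t)&=\cosh\omega t\,\sin\omega t-\sinh\omega t\,\cos\omega t\,,\\
\varphi_V(t)=\varphi_U(1-t)&=\sinh\omega\,\sin\omega t-\sin\omega\,\sinh\omega t\,,
\end{align*}
with $\lambda_1=\pi^4$, $\lambda_2=-4\omega^4$ and $\lambda_3=\omega^4$. Theorem \ref{t:main} gives the interval $(-\pi^4,4\omega^4]$ of \cite{Sch} and the interval $[-\omega^4,-\pi^4)$ of \cite{CCS}.

\subsection{Operators with continuous coefficients}

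If $p_2\le0$, equation \eqref{e:L} is disconjugate on $I$ for every $p_1$, by the classical maximum principle \cite{PW}. So Theorem \ref{t:main} applies, for example, to $u^{(4)}+|t|\,u'''-\sqrt{|t|}\,u''+M\,u$ on $[-1,1]$, whose coefficients lack the regularity assumed in \cite{CS}.

\end{document}
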